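\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{corollaryletter}[theoremletter]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Qut}{\mathrm{Qut}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Periodic linear systems and quantum symmetry of Cayley graphs]
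{Periodic linear systems and the undecidability\\ of quantum symmetry for Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can the vertex-transitive graphs with quantum symmetry be classified? At prime order $p$ and fixed
positive valency there are none once $p$ is large. We show that no classification is possible when
the order is a fixed multiple of $p$. Given a finite group $K$ and a finite symmetric subset $S$ of
$K\times\Z$, consider the odd primes $p$ for which $\Cay(K\times\Z_p,S)$ has quantum symmetry. The
sets of primes that arise are exactly those with recursively enumerable complement. Hence quantum
symmetry is undecidable for Cayley graphs of nilpotent groups of one fixed valency, even when the
automorphism group is known to act regularly. The same method gives graphs whose automorphism
group is trivial and whose quantum automorphism group is transitive. At prime order we exclude
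this in the sparse range: a quantum vertex-transitive graph of prime order $p$ and positive valency
at most $\sqrt p$ is a circulant without quantum symmetry.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Every finite graph $X$ has a quantum automorphism group $\Qut(X)$ \cite{Bic03,Ban05}, which lies
between $\Aut(X)$ and the quantum permutation group of Wang \cite{Wang98}. The graph \emph{has
quantum symmetry} when $\Qut(X)\ne\Aut(X)$. The project of determining which vertex-transitive
graphs have quantum symmetry goes back to Banica and Bichon \cite{BB07}. It has been completed up
to order $13$ (see \cite{Scha26}) and for many distance-transitive graphs \cite{Sch20}.

The case of prime order $p$, where the graphs are circulants, has received particular attention.
Banica, Bichon and Chenevier \cite{BBC07} showed that quantum symmetry disappears when $p$ is large
compared with the order $k$ of the multiplier group. Building on Chassaniol \cite{Cha19}, Marashdeh
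\cite{Mar26} lowered the threshold to $p>(k-1)(k-2)+2$ and settled all $p\le250$. He ends by asking
about composite orders, and about a quantum form of Burnside's theorem: is a graph of prime order
vertex-transitive whenever its quantum automorphism group is transitive?

For arbitrary graphs, van Dobben de Bruyn and Slofstra \cite{DS26} recently proved that quantum
symmetry is undecidable. Their approach is through solution groups of linear systems
\cite{CLS17,Slo20}. The graphs that realize solution groups in \cite{RS22,DRS25} keep different
equations in different orbits, so they are far from vertex-transitive. It was therefore still
conceivable that transitivity makes the problem tame, as the results at prime order suggest. We
show that it does not.

\subsection*{Periodic families of Cayley graphs}
Let $K$ be a finite group and $S=S^{-1}$ a finite subset of $K\times\Z$. For an odd prime $p$ put
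\[
X_p=X_p(K,S):=\Cay(K\times\Z_p,\,S),
\]
where $S$ is reduced modulo $p$ and loops are discarded. These graphs have order $|K|\,p$ and
bounded valency. We call
\[
\mathrm{QS}(K,S):=\{\,p\text{ an odd prime}:\ X_p\text{ has quantum symmetry}\,\}
\]
the \emph{quantum spectrum} of the family. For $K=1$ the graphs are circulants, and by \cite{BBC07}
the quantum spectrum is finite unless they have no edges.

\subsection*{Main results}
Our main theorem determines all quantum spectra.

\begin{theoremletter}[$=$ Theorem~\ref{thm:main}]\label{thm:A}
A set $P$ of odd primes is a quantum spectrum if and only if its complement is recursively
enumerable. In that case $P=\mathrm{QS}(K,S)$ for a metabelian $2$-group $K$ and a set $S$ such that,
for every odd prime $p$:
\begin{enumerate}
\item[\textup{(i)}] $X_p$ is connected of valency $|S|$, and $\Aut(X_p)=K\times\Z_p$;
\item[\textup{(ii)}] every finite-dimensional quantum automorphism of $X_p$ has commuting entries.
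\end{enumerate}
\end{theoremletter}

For example, there is a family in which $X_p$ has quantum symmetry exactly when $p+2$ is prime. By
(i), the graphs $X_p$ have the smallest automorphism group that a Cayley graph can have. By (ii),
their quantum symmetry is not witnessed by any matrices, and in particular not by a pair of
disjoint automorphisms. Taking $P$ non-recursive answers the classification question.

\begin{corollaryletter}[$=$ Corollary~\ref{cor:undecidable}]\label{thm:B}
There is an integer $d$ such that no algorithm decides whether a connected $d$-valent Cayley graph
of a finite nilpotent group has quantum symmetry. The problem is $\Pi^0_1$-complete, and remains so
for graphs whose automorphism group acts regularly.
\end{corollaryletter}

The other two theorems concern transitivity. A graph is \emph{quantum vertex-transitive} if
$\Qut(X)$ has a single orbit. Such a graph need not be vertex-transitive \cite{LMR20}, and a graph
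with no nontrivial automorphism can have quantum symmetry \cite{DRS25}. The two phenomena can occur
together; we know of no earlier example.

\begin{theoremletter}[$=$ Theorem~\ref{thm:asym}]\label{thm:C}
There are integers $m$ and $d$ such that, for every sufficiently large $n$, there is a connected
$d$-valent graph with $2^m n$ vertices which is quantum vertex-transitive and has trivial
automorphism group.
\end{theoremletter}

Thus the quantum Burnside statement fails completely at a fixed multiple of a prime. At prime order
itself it holds in the sparse range.

\begin{theoremletter}[$=$ Theorem~\ref{thm:burnside}]\label{thm:D}
Let $X$ be a quantum vertex-transitive graph of odd prime order $p$. The non-diagonal orbitals of
$\Qut(X)$ have a common valency $k$, and if $p>(k-1)(k-2)+2$ then $X$ is a circulant without quantum
symmetry. This applies whenever the valency of $X$ lies between $1$ and $\sqrt p$.
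\end{theoremletter}

This is the threshold of \cite{Mar26} with classical transitivity removed from the hypotheses. We
do not settle the quantum Burnside question below the threshold.

\subsection*{Method}
As in \cite{CFI92,AMRSSV19,RS22}, our graphs are made of fibres that record local solutions of a
linear system over $\F_2$. We face three further difficulties.

First, all fibres must look alike, and colours cannot be removed by attaching paths as in
\cite{RS22}. We let every fibre carry all equations at once, each taken from a different copy of the
system. The edges inside a fibre are chosen so that the eigenspaces of the uncoloured graph recover
its structure (Theorem~\ref{thm:structure}).

Second, transitivity requires many classical solutions, while the absence of quantum symmetry
requires the solution group to be abelian. We show that Steinberg groups of finitely presented
$\F_2$-algebras are solution groups (Proposition~\ref{prop:steinberg}), and that they vanish with
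the algebra. Then we adjoin a central Klein four-group which supplies the classical solutions. The
use of commuting triples of involutions follows \cite{DRS25}, and the identity that makes it work
here is a form of the Mermin--Peres square \cite{Mer90}.

Third, one fixed periodic system has to detect its own period. We arrange that closing up the period
imposes a relation $\omega^p=1$ in an algebra, and that this relation kills the algebra for a
prescribed set of primes. The results of \cite{DS26} are not used.

\subsection*{Organization}
Section~\ref{sec:prelim} fixes terminology and lists the theorems we quote.
Section~\ref{sec:graphs} computes the quantum permutation algebra of the basic construction, and
Section~\ref{sec:cayley} specializes it to Cayley graphs. Section~\ref{sec:steinberg} treats
Steinberg groups. Theorem~\ref{thm:A} is proved in Section~\ref{sec:main}, Theorem~\ref{thm:C} in
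Section~\ref{sec:asym}, and Theorem~\ref{thm:D} in Section~\ref{sec:prime}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple and undirected, and $d_X$ is the adjacency matrix of $X$. Rings are
associative and unital. We write $[k]=\{1,\dots,k\}$.

\subsection{Quantum permutation algebras}
A \emph{magic unitary} is a square matrix of projections in a unital $C^*$-algebra whose rows and
columns each sum to $1$. A \emph{quantum automorphism} of $X$ is a magic unitary commuting with
$d_X$; it is \emph{finite-dimensional} if its entries are complex matrices. Let $A(X)=C(\Qut(X))$ be
the $C^*$-algebra generated by the universal quantum automorphism $u=(u_{xy})$. Its characters
correspond to the automorphisms of $X$. The graph has quantum symmetry if $A(X)$ is noncommutative,
and is quantum vertex-transitive if all $u_{xy}$ are nonzero.

A magic unitary $u$ over an algebra $\cA$, indexed by a set $V$, defines a unital $*$-homomorphism
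\[
\Phi\colon C(V)\to C(V)\otimes\cA,\qquad \Phi(\delta_y)=\sum_x\delta_x\otimes u_{xy}.
\]
It commutes with a scalar matrix $d$ if and only if $\Phi\circ d=(d\otimes\id)\circ\Phi$.

\begin{lemma}\label{lem:re}
The graphs without quantum symmetry form a recursively enumerable set.
\end{lemma}

\begin{proof}
By Tannaka--Krein duality (\cite{Cha19}; see \cite[Lem.~2.1]{Mar26}), $A(X)$ is commutative if and
only if the flip on $C(V)\otimes C(V)$ is a linear combination of maps built from the identity, the
unit, the multiplication and $d_X$ by composition, tensor product and adjoint. These maps are
integer matrices and can be listed. Membership in the span of finitely many of them is decidable.
\end{proof}

\subsection{Quoted results}
For a ring $\Lambda$, the Steinberg group $\St(\Lambda):=\St_4(\Lambda)$ is generated by the
\emph{root elements} $E_{ij}(r)$, where $r\in\Lambda$ and $i\ne j$ lie in $[4]$, subject to
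\begin{align}
E_{ij}(r)E_{ij}(s)&=E_{ij}(r+s),\label{eq:S1}\\
[E_{ij}(r),E_{kl}(s)]&=1 &&(j\ne k,\ i\ne l),\label{eq:S2}\\
[E_{ij}(r),E_{jl}(s)]&=E_{il}(rs) &&(i\ne l).\label{eq:S3}
\end{align}
We use the following four theorems.
\begin{enumerate}
\item[(Q1)] If $\Lambda$ is a finitely presented ring, then $\St_4(\Lambda)$ is a finitely presented
group \cite[Thm.~3]{KM99}.
\item[(Q2)] A finitely generated group with a recursively enumerable set of defining relations
embeds in a finitely presented group \cite{Hig61}.
\item[(Q3)] Finitely generated linear groups are residually finite \cite{Mal40}.
\item[(Q4)] An association scheme of prime order is commutative, and its nontrivial valencies and
nontrivial multiplicities are all equal to the same integer \cite{HU06}.
\end{enumerate}

\section{The graph of a linear system over an abelian group}\label{sec:graphs}

Throughout the paper $D_0=\F_2^2$. An oriented edge $e$ of a graph has tail $e^-$, head $e^+$ and
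reverse $\bar e$.

\begin{definition}\label{def:pattern}
A \emph{pattern} on a finite set $T$ is a simple graph on $T$ together with a label
$\alpha_e\in D_0\setminus\{0\}$ for each oriented edge $e$. A \emph{displacement} in a finite abelian
group $H$ is a map $e\mapsto h_e\in H\setminus\{0\}$ such that $h_{\bar e}=-h_e$, distinct edges with
the same tail have distinct displacements, and the set $L$ of all $h_e$ generates $H$. A \emph{sign
function} assigns $\sigma(b,e)\in\F_2$ to each $b\in H$ and each oriented edge $e$, with
$\sigma(b+h_e,\bar e)=\sigma(b,e)$. For $g\in H$ we put $\sigma^g(b,e)=\sigma(b+g,e)$.
\end{definition}

For an integer $k\ge2$, let $D$ be the direct sum of copies of $D_0$ indexed by $T\times[k]$, with
inclusions $\iota_{\tau,j}\colon D_0\to D$. Put $F=\mathrm{Hom}(D,\F_2)$ and $m=\dim D=2k|T|$. For
$h\in L$ the vectors $\iota_{e^-,j}\alpha_e$, with $h_e=h$ and $j\in[k]$, lie in distinct summands.
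Let $U_h$ be their span. Define an isomorphism $\varphi_h\colon U_h\to U_{-h}$ and linear forms
$\sigma_{b,h}$ on $U_h$ by
\[
\varphi_h(\iota_{e^-,j}\alpha_e)=\iota_{e^+,j}\alpha_{\bar e},\qquad
\sigma_{b,h}(\iota_{e^-,j}\alpha_e)=\sigma(b,e).
\]

\begin{definition}\label{def:graph}
Given these data and a set $R\subseteq F\setminus\{0\}$, let $X$ be the graph on $H\times F$ with two
kinds of edges:
\begin{enumerate}
\item[(E0)] $(b,f)\sim(b,f')$ if $f+f'\in R$;
\item[(E1)] $(b,f)\sim(b+h,f')$, for $h\in L$, if $f(\alpha)+f'(\varphi_h\alpha)=\sigma_{b,h}(\alpha)$
for all $\alpha\in U_h$.
\end{enumerate}
For a sign function $\rho$, let $\cA(\rho)$ be the universal unital $C^*$-algebra (possibly zero)
generated by unitaries $y_b(\alpha)$, for $b\in H$ and $\alpha\in D$, subject to
\begin{equation}\label{eq:solution}
y_b(\alpha+\beta)=y_b(\alpha)y_b(\beta),\qquad
y_{b+h_e}(\iota_{e^+,j}\alpha_{\bar e})=(-1)^{\rho(b,e)}\,y_b(\iota_{e^-,j}\alpha_e).
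\end{equation}
\end{definition}

The relation (E1) is symmetric because $\varphi_{-h}=\varphi_h^{-1}$ and
$\sigma_{b+h,-h}\circ\varphi_h=\sigma_{b,h}$. We now choose $k$ and $R$. Fix $\tau_0\in T$, and call a
vector of $D$ \emph{generic} if its components at $(\tau_0,1)$ and $(\tau_0,2)$ are linearly
independent. No generic vector lies in any $U_h$. Every vector supported on a single summand is a
sum of two generic vectors, so $D$ has a basis $\gamma_1,\dots,\gamma_m$ of generic vectors. For
$R\subseteq F$ write $\widehat R(\alpha)=\sum_{f\in R}(-1)^{f(\alpha)}$.

\begin{lemma}[Spectral separation]\label{lem:R}
If $k$ is large in terms of $|T|$, there is a set $R\subseteq F\setminus\{0\}$ with
\[
|\widehat R(\gamma_i)-\widehat R(\alpha)|>|T|^2\,2^{-k}\,|F|\qquad\text{for all }i\in[m]\text{ and }
\alpha\in D\setminus\{\gamma_i\}.
\]
\end{lemma}

\begin{proof}
Put each $f\in F$ into $R$ independently with probability
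\[
\frac12+\sum_{i=1}^m\frac{i}{4m^2}(-1)^{f(\gamma_i)}\in\Big[\frac14,\frac34\Big].
\]
The expectation of $\widehat R(\alpha)/|F|$ is $1/2$ for $\alpha=0$, is $i/(4m^2)$ for
$\alpha=\gamma_i$, and is $0$ otherwise. By Hoeffding's inequality, the probability that some
$\widehat R(\alpha)/|F|$ deviates from its expectation by at least $1/(20m^2)$ is at most
$2^{m+1}\exp(-2^m/(200m^4))$, which is less than $1$ for large $k$. So for some $R$ all the
differences in the statement are at least $3|F|/(20m^2)$. This exceeds $|T|^22^{-k}|F|$ for large $k$,
since $m=2k|T|$. Deleting $0$ from $R$ does not change the differences.
\end{proof}

From now on $k$ and $R$ are as in Lemma~\ref{lem:R}. They depend on $T$ alone, and in particular not
on $H$.

\begin{theorem}[Structure theorem]\label{thm:structure}
The graph $X$ is connected and regular of valency $|R|+\sum_{h\in L}|F|/|U_h|$, and
\[
A(X)\;\cong\;\bigoplus_{g\in H}\cA(\sigma+\sigma^g).
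\]
Under this isomorphism $u_{(b+g,f),(b,f')}$ is the element
\begin{equation}\label{eq:entry}
\frac1{|F|}\sum_{\alpha\in D}(-1)^{f(\alpha)+f'(\alpha)}\,y_b(\alpha)
\end{equation}
of the summand indexed by $g$.
\end{theorem}

\begin{proof}
The valency is clear. If $R$ were annihilated by some $\alpha\ne0$, we would have
$\widehat R(\gamma_1+\alpha)=\widehat R(\gamma_1)$. So $R$ spans $F$, and each fibre $\{b\}\times F$ is
connected. As $L$ generates $H$, the graph is connected.

\emph{Step 1: eigenspaces.} Let $\xi_{b,\alpha}$ be the function equal to $(-1)^{f(\alpha)}$ at
$(b,f)$ and to $0$ outside the fibre over $b$. Put $V_\alpha=\mathrm{span}\{\xi_{b,\alpha}:b\in H\}$.
Write $d_X=d_0+d_1$ according to (E0) and (E1), and put $\lambda_h=|F|/|U_h|$. Summing characters over
$R$ and over cosets of $U_h^\perp$ gives
\begin{equation}\label{eq:d1}
d_0\,\xi_{b,\alpha}=\widehat R(\alpha)\,\xi_{b,\alpha},\qquad
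d_1\,\xi_{b,\alpha}=\sum_{h\in L:\ \alpha\in U_h}\lambda_h(-1)^{\sigma_{b,h}(\alpha)}\,
\xi_{b+h,\varphi_h\alpha}.
\end{equation}
Since $|L|\le|T|^2$ and $\dim U_h\ge k$, we have $\|d_1\|\le\sum_h\lambda_h\le|T|^22^{-k}|F|$. The
operator $d_1$ annihilates $V_{\gamma_i}$, so $d_X$ acts there as $\widehat R(\gamma_i)$. The orthogonal
complement of $V_{\gamma_i}$ is invariant under $d_0$ and $d_1$. On it, every eigenvalue of
$d_0-\widehat R(\gamma_i)$ exceeds $\|d_1\|$ in absolute value, so $d_X-\widehat R(\gamma_i)$ is
invertible. Thus $V_{\gamma_i}$ is a full eigenspace of $d_X$.

\emph{Step 2: the fibres.} Let $\Phi$ be the homomorphism given by the universal quantum
automorphism. By Step 1, $\Phi(V_{\gamma_i})\subseteq V_{\gamma_i}\otimes A(X)$. We have
$\xi_{b,\alpha}\xi_{b',\beta}=\delta_{bb'}\xi_{b,\alpha+\beta}$, and the $\gamma_i$ span $D$. Hence
$\Phi(V_\alpha)\subseteq V_\alpha\otimes A(X)$ for every $\alpha$, and we may write
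\[
\Phi(\xi_{b,\alpha})=\sum_{a\in H}\xi_{a,\alpha}\otimes x_{ab}(\alpha).
\]
The elements $x_{ab}(\alpha)$ generate $A(X)$, because Fourier inversion gives
\[
u_{(a,f),(b,f')}=|F|^{-1}\sum_\alpha(-1)^{f(\alpha)+f'(\alpha)}x_{ab}(\alpha).
\]
Since $\Phi$ is a unital $*$-homomorphism, they are self-adjoint and satisfy
\begin{equation}\label{eq:x}
x_{ab}(\alpha)\,x_{ab'}(\beta)=\delta_{bb'}\,x_{ab}(\alpha+\beta),\qquad\sum_b x_{ab}(0)=1.
\end{equation}

\emph{Step 3: the links.} By Step 2, $\Phi$ intertwines $d_0$, and therefore also $d_1$. Fix an
oriented edge $e$ and $j\in[k]$, and put $h=h_e$, $\alpha=\iota_{e^-,j}\alpha_e$ and
$\beta=\varphi_h\alpha$. Suppose $\alpha\in U_{h'}$ with $h'\ne h$. Then $h'$ is the displacement of
another edge with tail $e^-$. That edge has a different head, so $\varphi_{h'}\alpha\ne\beta$. Comparing
the coefficients of $\xi_{a+h,\beta}$ in $\Phi(d_1\xi_{b,\alpha})=(d_1\otimes\id)\Phi(\xi_{b,\alpha})$
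therefore gives
\begin{equation}\label{eq:link}
x_{a+h,b+h}(\beta)=(-1)^{\sigma(a,e)+\sigma(b,e)}\,x_{ab}(\alpha).
\end{equation}
Squaring, we get $x_{a+h,b+h}(0)=x_{ab}(0)$. As $L$ generates $H$, the projection
$q_g:=x_{b+g,b}(0)$ does not depend on $b$. By \eqref{eq:x} the $q_g$ are orthogonal, sum to $1$, and
satisfy $x_{b+g,b}(\alpha)=q_g\,x_{b+g,b}(\alpha)\,q_g$. So they are central. By \eqref{eq:x} and
\eqref{eq:link}, the elements $x_{b+g,b}(\alpha)$ of $A(X)q_g$ are unitaries satisfying
\eqref{eq:solution} for $\rho=\sigma+\sigma^g$. This gives a homomorphism
$\bigoplus_g\cA(\sigma+\sigma^g)\to A(X)$.

\emph{Step 4: the inverse.} The element \eqref{eq:entry} is the spectral projection of the
representation $y_b$ of $D$ for the character $f+f'$. Hence these elements form a magic unitary over
$\bigoplus_g\cA(\sigma+\sigma^g)$. The associated homomorphism sends $\xi_{b,\alpha}$ to
$\sum_g\xi_{b+g,\alpha}\otimes y_b(\alpha)$, where the term indexed by $g$ lies in the summand indexed
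by $g$. In that summand, multiplying the relations \eqref{eq:solution} gives
\[
y_{b+h}(\varphi_h\alpha)=(-1)^{\sigma_{b,h}(\alpha)+\sigma_{b+g,h}(\alpha)}y_b(\alpha)
\qquad(\alpha\in U_h).
\]
By \eqref{eq:d1} the homomorphism intertwines $d_0$ and $d_1$. We obtain a map
$A(X)\to\bigoplus_g\cA(\sigma+\sigma^g)$, and the two maps are mutually inverse on generators.
\end{proof}

The systems to which we apply the theorem have loops and multiple edges. The next lemma removes
them.

\begin{lemma}[Cloning]\label{lem:clone}
Let $I$ be a finite set, and suppose given a finite list of requests $(i,\alpha;i',\alpha')$ with
$i,i'\in I$ and $\alpha,\alpha'\in D_0\setminus\{0\}$. If $T$ is a disjoint union of sufficiently large
finite sets $T_i$, for $i\in I$, then there is a pattern on $T$ with exactly the following edges:
\begin{enumerate}
\item[\textup{(a)}] for each $i$, the edges of two spanning paths of $T_i$, labelled in both directions
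by the first and by the second basis vector of $D_0$ respectively;
\item[\textup{(b)}] for each request, one edge $e$ from $T_i$ to $T_{i'}$ with $\alpha_e=\alpha$ and
$\alpha_{\bar e}=\alpha'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A complete graph on $n\ge4$ vertices contains two edge-disjoint spanning paths. They use only
$2(n-1)$ pairs, so for large $n$ enough pairs remain for the requests.
\end{proof}

We call the elements of $T_i$ the \emph{clones} of $i$. If homomorphisms from $D_0$ are attached to
the clones and agree on the labels of the edges in (a), then they all coincide.

\section{Periodic systems and Cayley graphs}\label{sec:cayley}

\begin{definition}\label{def:periodic}
A \emph{periodic system} $\cS$ consists of a finite set $I$ with a distinguished element $i_0$, and a
set of \emph{identifications}
\[
(i,i',\alpha,\varepsilon)\in I\times I\times(D_0\setminus\{0\})\times\{0,1\}.
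\]
We require that the identifications connect $I$, and that at least one has $\varepsilon=1$. For an odd
prime $p$, let $\Delta_p$ be the group generated by elements $x_{i,t}(\alpha)$, for $i\in I$,
$t\in\Z_p$ and $\alpha\in D_0$, subject to
\[
x_{i,t}(\alpha+\beta)=x_{i,t}(\alpha)x_{i,t}(\beta)
\]
and, for each identification and each $t$, to $x_{i',t+\varepsilon}(\alpha)=x_{i,t}(\alpha)$. We write
$Z=x_{i_0,0}(D_0)\le\Delta_p$.
\end{definition}

Note that an identification uses the same vector $\alpha$ on both sides. This is what produces a
regular group of automorphisms.

\begin{theorem}[Symmetrization]\label{thm:cayley}
For every periodic system there are an elementary abelian $2$-group $B$, an integer $k$ and a finite
symmetric subset $S$ of $K\times\Z$, where $K=\Z_2^{2k}\wr B$, with the following property. For every
odd prime $p$ the graph $X_p=\Cay(K\times\Z_p,S)$ is connected of valency $|S|$, and $A(X_p)$ is the
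direct sum of $p|B|$ copies of $C^*(\Gamma_p)$. Here $\Gamma_p$ is the quotient of the free product
of $k|B|$ copies of $\Delta_p$ by a set of relations, each saying that two elements of different
copies commute. In $\Gamma_p$, the copies of $Z$ commute with one another.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:clone} with one request $(i,\alpha;i',\alpha)$ for each identification. Choose the
numbers of clones so that $|T|$ is a power of $2$ and $|T_{i_0}|>|T|/2$, and identify $T$ in any way
with an elementary abelian $2$-group $B$. Put $\varepsilon_e=\varepsilon$ and
$\varepsilon_{\bar e}=-\varepsilon$ if $e$ comes from an identification, and $\varepsilon_e=0$ on the
remaining edges. Let
\[
H=B\times\Z_p,\qquad h_e=(e^-+e^+,\ \varepsilon_e).
\]
The pattern is connected, so the first components of the $h_e$ generate $B$. Some $\varepsilon_e$
equals $1$ and $p$ is odd, so the $h_e$ generate $H$. The other conditions on a displacement are
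immediate. Let $X$ be the graph of Definition~\ref{def:graph} for $\sigma=0$.

\emph{The graph is a Cayley graph.} Let $g\in B$ act on $D$ by
$g\cdot\iota_{\tau,j}\alpha=\iota_{\tau+g,j}\alpha$, and on $F$ by $(g\cdot f)(\alpha)=f(g\cdot\alpha)$.
Let $H$ act through $B$. The law
\[
(b,f)(h,f')=(b+h,\ h\cdot f+f')
\]
makes $H\times F$ a group isomorphic to $K\times\Z_p$. Since $\alpha_{\bar e}=\alpha_e$, the map
$\varphi_h$ is the restriction of the action of $h$. So (E1) says that $h\cdot f+f'$ vanishes on
$U_{-h}$. As $(b,f)^{-1}(b+h,f')=(h,h\cdot f+f')$, the graph $X$ is the Cayley graph with connection set
\[
S=\{(0,f):f\in R\}\cup\{(h,f):h\in L,\ f\in U_{-h}^\perp\}.
\]
The elements of $L$ lie in $B\times\{0,\pm1\}$, on which reduction modulo $p$ is injective. Hence $S$
is the injective image of a symmetric subset of $K\times\Z$ that does not depend on $p$.

\emph{The algebra.} By Theorem~\ref{thm:structure}, $A(X)$ is a sum of $|H|$ copies of
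$\cA(0)=C^*(\Gamma_p)$, where $\Gamma_p$ is the group presented by \eqref{eq:solution} with $\rho=0$.
For $(\nu,j)\in B\times[k]$ put
\[
x^{\nu,j}_{\tau,t}(\alpha)=y_{(\nu+\tau,\,t)}(\iota_{\tau,j}\alpha)\qquad
(\tau\in T,\ t\in\Z_p,\ \alpha\in D_0).
\]
In terms of these generators, \eqref{eq:solution} is equivalent to three families of relations:
\begin{enumerate}
\item each $x^{\nu,j}_{\tau,t}$ is a homomorphism on $D_0$;
\item $x^{\nu,j}_{e^+,t+\varepsilon_e}(\alpha_e)=x^{\nu,j}_{e^-,t}(\alpha_e)$ for every edge $e$;
\item the images of $x^{\nu,j}_{\tau,t}$ and $x^{\nu',j'}_{\tau',t}$ commute whenever
$\nu+\tau=\nu'+\tau'$ and $(\nu,j)\ne(\nu',j')$.
\end{enumerate}
For fixed $(\nu,j)$, the first two families identify the clones of each $i$ and present $\Delta_p$. The
third consists of commutation relations between different copies. Finally, for any $\nu$ and $\nu'$
the sets $\nu+T_{i_0}$ and $\nu'+T_{i_0}$ meet, because each contains more than half of $B$. So by (3)
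any two copies of $Z$ commute.
\end{proof}

\section{Steinberg groups as solution groups}\label{sec:steinberg}

In this section an \emph{involution} is an element $g$ with $g^2=1$, the identity included. Two
involutions commute exactly when their product is an involution. The \emph{closure} of a set of
involutions is the smallest set that contains it and contains the product of any two commuting
members. For a set $\Sigma$ of involutions in a group, put
\[
\widetilde G(\Sigma)=\big\langle\,[g]\ (g\in\Sigma)\ \big|\ [g]^2=1,\ \ [g][h]=[gh]\text{ whenever }
g,h,gh\in\Sigma\,\big\rangle .
\]

\begin{lemma}[Magic square]\label{lem:square}
Let $a,b,a',b'$ be involutions such that $a$ and $b$ both commute with $a'$ and $b'$. Put
$w=(aa')(bb')$ and $w'=(ab')(ba')$.
\begin{enumerate}
\item[\textup{(i)}] If $(ab)^2=(a'b')^2=z$, then $w$, $w'$ and $z$ are involutions and $z=ww'$. Thus $z$
lies in the closure of $\{a,b,a',b'\}$.
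\item[\textup{(ii)}] If $w^2=1$ and $w=zw'$, then $(ab)^2=z^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $w=(ab)(a'b')$ and $w'=(ab)(a'b')^{-1}$, where $ab$ and $a'b'$ commute. Hence
\[
w^2=(ab)^2(a'b')^2,\qquad w'^2=(ab)^2(a'b')^{-2},\qquad ww'^{-1}=(a'b')^2 .
\]
This proves (ii). In (i), the element $a$ inverts $z=(ab)^2$ and centralizes $z=(a'b')^2$. So $z^2=1$,
and the three identities give the rest.
\end{proof}

Let $\Lambda$ be an $\F_2$-algebra, so that the root elements of $\St(\Lambda)$ are involutions. If
$\{i,j,l,n\}=[4]$, then by \eqref{eq:S2} and \eqref{eq:S3} part (i) applies to
\begin{equation}\label{eq:square}
a=E_{ij}(r),\quad b=E_{jl}(s),\quad a'=E_{in}(r),\quad b'=E_{nl}(s),\quad z=E_{il}(rs).
\end{equation}

\begin{proposition}\label{prop:steinberg}
Let $\Lambda$ be a finitely presented $\F_2$-algebra and $G=\St(\Lambda)$. Every finite set of root
elements is contained in a finite set $\Sigma\ni1$ of involutions for which the natural map
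$\widetilde G(\Sigma)\to G$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $\Sigma_0$ consist of the identity, the given root elements, and all $E_{ij}(x)$ where $x$ is $1$ or
one of finitely many generators of $\Lambda$. Let $\Sigma_{n+1}\supseteq\Sigma_n$ be the set of products
of two commuting members of $\Sigma_n$. Then $\Sigma_\infty=\bigcup_n\Sigma_n$ is the closure of
$\Sigma_0$. The elements $r$ such that all $E_{ij}(r)$ lie in $\Sigma_\infty$ form a subring, by
\eqref{eq:S1} and \eqref{eq:square}. So $\Sigma_\infty$ contains every root element.

If $g,h\in\Sigma_\infty$ commute, then $[g][h]=[gh]=[h][g]$ in $\widetilde G(\Sigma_\infty)$. Hence the
elements $[E_{ij}(r)]$ satisfy \eqref{eq:S1} and \eqref{eq:S2}. In the situation \eqref{eq:square}, the
lifts $[a],[b],[a'],[b']$ satisfy the hypothesis of Lemma~\ref{lem:square}. Moreover
\[
[w]=([a][a'])([b][b']),\qquad [w']=([a][b'])([b][a']),\qquad [w]^2=1,\qquad [w]=[z][w'].
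\]
Part (ii) of the lemma gives $([a][b])^2=[z]$, which is \eqref{eq:S3}. We obtain a homomorphism
$G\to\widetilde G(\Sigma_\infty)$. It is onto, since the target is generated by the $[g]$ with
$g\in\Sigma_0$, and the natural map is a left inverse. So $\widetilde G(\Sigma_\infty)\cong G$.

Thus $G$ is the direct limit of the surjections
$\widetilde G(\Sigma_0)\to\widetilde G(\Sigma_1)\to\cdots$ of finitely generated groups. By (Q1), the
kernel of $\widetilde G(\Sigma_0)\to G$ is the normal closure of finitely many elements. These all die
in some $\widetilde G(\Sigma_n)$, and we take $\Sigma=\Sigma_n$.
\end{proof}

\begin{lemma}\label{lem:ideal}
The group $\St(\Lambda)$ is perfect. If $\pi$ is a homomorphism from $\St(\Lambda)$ to any group, then
\[
\mathfrak a(\pi)=\{r\in\Lambda:\ \pi(E_{ij}(r))=1\text{ for all }i\ne j\}
\]
is a two-sided ideal. It has finite index when $\pi$ has finite image.
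\end{lemma}

\begin{proof}
The set $\mathfrak a(\pi)$ is the intersection of the kernels of twelve homomorphisms from the additive
group of $\Lambda$ to the image of $\pi$. The rest follows from \eqref{eq:S3}.
\end{proof}

\section{The quantum spectra}\label{sec:main}

Fix a recursively enumerable set $Q$ of primes. We construct in turn an algebra, a sequence of
groups and a periodic system that collapse exactly at the primes in $Q$.

\begin{lemma}\label{lem:algebra}
There is a finitely presented $\F_2$-algebra $\Lambda$, with an invertible element $\omega$, such that:
\begin{enumerate}
\item[\textup{(i)}] for a prime $p$, the quotient $\Lambda/(\omega^p-1)$ is zero if and only if $p\in Q$;
\item[\textup{(ii)}] $\Lambda$ has no nonzero finite quotient ring.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a recursively presented group.} Write $b_q=a^{-q}ba^q$ and let
\[
M=\big\langle\,\omega,c,a,b\ \big|\ b_q^{-1}\omega^qb_q=c\ \ (q\in Q)\,\big\rangle .
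\]
If $p\in Q$, then $\omega^p=1$ forces $c=1$. If $p\notin Q$, let the generators act on $\Z\times\F_p$ as
follows. Both $\omega$ and $c$ send $(0,z)$ to $(0,z+1)$ and fix all other points. Put
$a(n,z)=(n+1,z)$. Put $b(n,z)=(n,nz)$ for $n\in Q$, and $b(n,z)=(n,z)$ otherwise; this is a permutation
because $p\notin Q$. For $q\in Q$ the permutation $b_q$ preserves the first coordinate and sends $(0,z)$
to $(0,qz)$, so the relations hold. We get a surjection $\theta\colon M\to M_p$ onto a permutation
group, with $\theta(\omega)^p=1$ and $\theta(c)\ne1$.

\emph{Step 2: a finitely presented group.} We use the rope trick from the proof of Higman's theorem.
By (Q2), $M$ is a subgroup of a finitely presented group $N$. For a letter $x\in\{\omega,c,a,b\}$, let
$x_N$ be the corresponding element of $N$. Adjoin these four letters and a letter $s$ to $N$ as new
generators, and put
\[
\Theta=\big\langle\,N,\omega,c,a,b,s\ \big|\ [N,x]=1,\ \ s^{-1}x_Ns=x_Nx\ \ (x\in\{\omega,c,a,b\})
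\,\big\rangle .
\]
This group is finitely presented. If $r$ is a relator of $M$, then in $\Theta$ we have
\[
1=s^{-1}r(x_N)s=r(x_N)\,r(x)=r(x).
\]
So for $p\in Q$ the relation $\omega^p=1$ forces $c=1$ in $\Theta$. For $p\notin Q$, let $\Theta_p$ be the
HNN extension of $N\times M_p$ in which $s$ conjugates $(g,1)$ to $(g,\theta(g))$ for all $g\in M$. It is
a countably infinite quotient of $\Theta$ containing $M_p$. Hence $\omega^p=1$ and $c\ne1$ in $\Theta_p$.

\emph{Step 3: the algebra.} Let $\Lambda$ be obtained from $\F_2[\Theta]$ by adjoining two noncommuting
variables $v,w$ subject to
\[
vw=0,\qquad vcw=1 .
\]
In a finite quotient the second relation makes $v$ and $w$ invertible, and the first then gives
$0=1$. This proves (ii). If $p\in Q$, then $c=1$ modulo $(\omega^p-1)$, so that quotient is zero.

Suppose $p\notin Q$, and enumerate $\Theta_p=\{\ell_1,\ell_2,\dots\}$. Since $\Theta_p$ is infinite and
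$c\ne1$, we can choose $g_1,g_2,\ldots\in\Theta_p$ so that the elements $g_n$ and $cg_n$ are all
distinct. Let $\Theta$ act on the vector space $\F_2[\Theta_p]$ by left multiplication. Put
$w(\ell_n)=g_n$ and $v(cg_n)=\ell_n$, and let $v$ annihilate all other basis vectors. This is a nonzero
module for $\Lambda/(\omega^p-1)$.
\end{proof}

Let $\Lambda'$ be obtained from $\Lambda$ by adjoining two noncommuting variables $y,\bar y$ subject to
$y\bar y=1$, and put $G=\St(\Lambda')$. Let $\Pi\subseteq G\times G$ be the finite set consisting of
\[
(1,1),\qquad\big(E_{ij}(x),E_{ij}(x)\big),\qquad\big(E_{ij}(\omega y),E_{ij}(y)\big),
\]
where $i\ne j$, and $x$ runs over a finite generating set of $\Lambda$ containing $1$. For an odd prime
$p$, let $G_p$ be the quotient of the free product of $p$ copies $\phi_t(G)$ of $G$, indexed by
$t\in\Z_p$, by the relations
\[
\phi_t(g)=\phi_{t+1}(g')\qquad\big((g,g')\in\Pi,\ t\in\Z_p\big).
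\]

\begin{lemma}[Detecting the period]\label{lem:Gp}
The group $G_p$ is finitely generated and perfect, and has no nontrivial finite quotient. It is
trivial if and only if $p\in Q$.
\end{lemma}

\begin{proof}
The ring $\Lambda'$ has no nonzero finite quotient, by Lemma~\ref{lem:algebra}(ii). So by
Lemma~\ref{lem:ideal} and (Q1), the group $G$ has the properties in the first sentence. They pass to
$G_p$, which is generated by finitely many images of $G$.

Suppose $p\notin Q$, and put $\Lambda_p=\Lambda/(\omega^p-1)\ne0$. For $t\in\Z_p$, extend the quotient map
to $\Lambda'\to\Lambda_p$ by $y\mapsto\omega^t$ and $\bar y\mapsto\omega^{-t}$. Sending root elements to
elementary matrices gives $p$ homomorphisms $G\to\mathrm{GL}_4(\Lambda_p)$. They are nontrivial and
respect the relations of $G_p$, so $G_p\ne1$.

Suppose $p\in Q$. By \eqref{eq:S1} and \eqref{eq:S3}, the maps $\phi_t$ and $\phi_{t+1}$ agree on
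$E_{ij}(\lambda)$ for every $\lambda\in\Lambda$. Choosing $l\notin\{i,j\}$, we get
\[
\phi_{t+1}\big(E_{ij}(\lambda y)\big)=\phi_{t+1}\big([E_{il}(\lambda),E_{lj}(y)]\big)
=\phi_t\big([E_{il}(\lambda),E_{lj}(\omega y)]\big)=\phi_t\big(E_{ij}(\lambda\omega y)\big).
\]
Applying this $p$ times gives $\phi_t(E_{ij}(y))=\phi_t(E_{ij}(\omega^py))$. So the ideal
$\mathfrak a(\phi_t)$ contains $(\omega^p-1)y$, and hence $(\omega^p-1)y\bar y=\omega^p-1$. By
Lemma~\ref{lem:algebra}(i) it contains $1$. Thus every $\phi_t$ is trivial.
\end{proof}

\begin{proposition}\label{prop:system}
There is a periodic system such that, for every odd prime $p$, we have $\Delta_p\cong G_p\times D_0$,
with $Z$ corresponding to the factor $D_0$.
\end{proposition}

\begin{proof}
Choose $\Sigma\subseteq G$ as in Proposition~\ref{prop:steinberg}, containing both members of every pair
in $\Pi$. Let $I$ be the set of all homomorphisms $\mu\colon D_0\to G$ with image in $\Sigma$, and let
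$i_0$ be the trivial one. For $\alpha\ne0$ we include the identifications
\[
(\mu,\mu',\alpha,0)\ \text{ if }\mu(\alpha)=\mu'(\alpha),\qquad
(\mu,\mu',\alpha,1)\ \text{ if }(\mu(\alpha),\mu'(\alpha))\in\Pi .
\]
Every $\mu$ is joined to $i_0$ in two steps, by replacing its values on the two basis vectors by $1$ one
at a time. So this is a periodic system. The assignment
$x_{\mu,t}(\alpha)\mapsto(\phi_t(\mu(\alpha)),\alpha)$ respects the relations and defines a homomorphism
$\Delta_p\to G_p\times D_0$. We construct its inverse.

For $\alpha\ne0$ and $g\in\Sigma$, let $\langle\alpha,g\rangle_t$ be the common value of the
$x_{\mu,t}(\alpha)$ with $\mu(\alpha)=g$. If $\alpha,\beta$ are distinct and nonzero and
$g,h,gh\in\Sigma$, then some $\mu\in I$ has $\mu(\alpha)=g$ and $\mu(\beta)=h$. Therefore
\begin{equation}\label{eq:bracket}
\langle\alpha,g\rangle_t\,\langle\beta,h\rangle_t=\langle\beta,h\rangle_t\,\langle\alpha,g\rangle_t
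=\langle\alpha+\beta,gh\rangle_t .
\end{equation}
Since $(1,1)\in\Pi$, the homomorphism $\zeta=x_{i_0,t}$ does not depend on $t$, and
$\zeta(\alpha)=\langle\alpha,1\rangle_t$. By \eqref{eq:bracket}, $\langle\alpha,g\rangle_t$ commutes with
$\zeta(\beta)$ for both $\beta\notin\{0,\alpha\}$. These two vectors span $D_0$, so $Z=\zeta(D_0)$ is
central.

Taking $h=1$ in \eqref{eq:bracket} shows that the involution
\[
\psi_t(g):=\langle\alpha,g\rangle_t\,\zeta(\alpha)
\]
does not depend on $\alpha$. Then \eqref{eq:bracket} gives $\psi_t(g)\psi_t(h)=\psi_t(gh)$ whenever
$g,h,gh\in\Sigma$. Since $G=\widetilde G(\Sigma)$, the map $\psi_t$ extends to a homomorphism
$G\to\Delta_p$. The identifications with $\varepsilon=1$ give $\psi_t(g)=\psi_{t+1}(g')$ for
$(g,g')\in\Pi$. Hence the $\psi_t$ and $\zeta$ define a homomorphism $G_p\times D_0\to\Delta_p$, and the
two maps are mutually inverse on generators.
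\end{proof}

\begin{theorem}\label{thm:main}
A set $P$ of odd primes is a quantum spectrum if and only if its complement is recursively
enumerable. In that case $K$ may be taken to be a metabelian $2$-group, and $S$ may be chosen so that
\textup{(i)} and \textup{(ii)} of Theorem~\textup{\ref{thm:A}} hold.
\end{theorem}

\begin{proof}
The graph $X_p(K,S)$ is computable from $p$, so necessity follows from Lemma~\ref{lem:re}. Conversely,
let $Q$ be the set of primes not in $P$, and suppose it is recursively enumerable. Apply
Theorem~\ref{thm:cayley} to the system of Proposition~\ref{prop:system}. The group
$K=\Z_2^{2k}\wr B$ is a metabelian $2$-group, and $A(X_p)$ is the sum of $p|B|$ copies of
$C^*(\Gamma_p)$. The description of $\Gamma_p$ gives a surjection
\[
\Gamma_p\longrightarrow\Delta_p^{\,k|B|}=(G_p\times D_0)^{k|B|}
\]
which induces an isomorphism of abelianizations. It also shows that a homomorphic image of
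$\Gamma_p$ is abelian if all the copies of $G_p$ die in it, because that image is generated by the
copies of $Z$.

If $p\notin P$ then $G_p=1$, so $\Gamma_p$ is abelian and $X_p$ has no quantum symmetry. If $p\in P$ then
$\Gamma_p$ maps onto the nontrivial perfect group $G_p$, so $A(X_p)$ is noncommutative. Thus
$\mathrm{QS}(K,S)=P$.

Since $G_p$ is always perfect, $\Gamma_p$ has exactly $4^{k|B|}$ characters. Hence
$|\Aut(X_p)|=p\,|B|\,4^{k|B|}=|K\times\Z_p|$, and the left translations are the only automorphisms. This
proves (i).

By Lemma~\ref{lem:Gp} and (Q3), every finite-dimensional representation of $G_p$ is trivial. So every
finite-dimensional representation of $\Gamma_p$ has abelian image. A finite-dimensional
representation of $A(X_p)$ is a direct sum of such representations, which proves (ii).
\end{proof}

\begin{corollary}\label{cor:undecidable}
There is an integer $d$ such that having quantum symmetry is a $\Pi^0_1$-complete property, and in
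particular an undecidable one, of connected $d$-valent Cayley graphs of finite nilpotent groups. This
remains true for graphs whose automorphism group acts regularly.
\end{corollary}

\begin{proof}
The property is $\Pi^0_1$ by Lemma~\ref{lem:re}. Let $p_n$ be the $n$th odd prime, and let $P$ consist of
those $p_n$ for which the $n$th Turing machine does not halt on the empty input. With $K$ and $S$ from
Theorem~\ref{thm:main} and $d=|S|$, the computable map $n\mapsto X_{p_n}$ is the required reduction.
\end{proof}

\section{Asymmetric quantum vertex-transitive graphs}\label{sec:asym}

We now use a nonzero sign function. The aim is that every translation of $H$ should lift to a quantum
automorphism, and no nontrivial one to an automorphism.

Let $E_{ij}\in\mathrm{GL}_6(\F_2)$ be the elementary transvections. In this section $G$ is the group
generated by the $E_{ij}$ with $i\ne6$ and $j\ne1$, and $\Sigma$ is the closure of this generating set.
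The element $J=E_{16}\in\Sigma$ is central in $G$.

\begin{lemma}\label{lem:additive}
If $\psi\colon\Sigma\to\F_2$ satisfies $\psi(gh)=\psi(g)+\psi(h)$ for all commuting $g,h\in\Sigma$, then
$\psi=0$.
\end{lemma}

\begin{proof}
Given a generator $E_{il}$, choose distinct $j,n\in\{2,3,4,5\}\setminus\{i,l\}$.
Lemma~\ref{lem:square}(i) applies to $a=E_{ij}$, $b=E_{jl}$, $a'=E_{in}$, $b'=E_{nl}$ and $z=E_{il}$. Both
$\psi(w)$ and $\psi(w')$ equal $\psi(a)+\psi(b)+\psi(a')+\psi(b')$, so $\psi(z)=0$. Thus $\psi$ vanishes on
the generators, and hence on their closure.
\end{proof}

Let $I$ be the set of injective homomorphisms $\mu\colon D_0\to G$ whose image lies in
$\Sigma\setminus\{J\}$. Apply Lemma~\ref{lem:clone} with a request $(\mu,\alpha;\mu',\alpha')$ whenever
$\mu'(\alpha')\in\{\mu(\alpha),J\mu(\alpha)\}$. Number the vertices of the resulting pattern as
$T=\{0,1,\dots,|T|-1\}$, in such a way that $0$ and $1$ are adjacent. Each $\tau\in T$ is a clone of some
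$\mu_\tau\in I$. Each oriented edge has a sign $s_e=s_{\bar e}\in\F_2$ determined by
\begin{equation}\label{eq:sign}
\mu_{e^+}(\alpha_{\bar e})=J^{s_e}\mu_{e^-}(\alpha_e).
\end{equation}

\begin{lemma}\label{lem:classical}
Let $\kappa\in\F_2$, and let $f_\tau$, for $\tau\in T$, be linear forms on $D_0$ such that
$f_{e^+}(\alpha_{\bar e})=f_{e^-}(\alpha_e)+\kappa s_e$ for every edge $e$. Then $\kappa=0$ and all $f_\tau$
vanish.
\end{lemma}

\begin{proof}
The form $f_\tau$ depends only on $\mu_\tau$. By the choice of requests, there is a function
$\psi\colon\Sigma\to\F_2$ with
\[
\psi(\mu_\tau(\alpha))=f_\tau(\alpha),\qquad\psi(Jg)=\psi(g)+\kappa .
\]
Indeed the first rule is consistent and is compatible with the second. The cosets $\{g,Jg\}$ that it
does not reach may be filled in arbitrarily subject to the second rule. In particular $\psi(1)=0$ and
$\psi(J)=\kappa$.

Let $g,h\in\Sigma$ commute. If their images in $G/\langle J\rangle$ are distinct and nontrivial, then
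$\langle g,h\rangle$ is the image of some $\mu\in I$, and $\psi(gh)=\psi(g)+\psi(h)$ by the first rule.
Otherwise one of $g$, $h$, $gh$ lies in $\langle J\rangle$, and the same identity follows from the second
rule. By Lemma~\ref{lem:additive}, $\psi=0$.
\end{proof}

\begin{theorem}\label{thm:asym}
There are integers $m$ and $d$ such that, for every $n\ge2|T|$, there is a connected $d$-valent graph
$Y_n$ with $2^mn$ vertices and $\Aut(Y_n)=1$ which has a finite-dimensional quantum automorphism with
no zero entry. In particular $Y_n$ is quantum vertex-transitive.
\end{theorem}

\begin{proof}
Take $H=\Z_n$ and $h_e=e^+-e^-$. This is a displacement, since $n\ge|T|$ and $1\in L$. Put
$\sigma(b,e)=s_e$ if $b=e^-$ in $\Z_n$, and $\sigma(b,e)=0$ otherwise. This is a sign function; let $Y_n$
be the corresponding graph. For $n\ge2|T|$ distinct integers $e^+-e^-$ remain distinct modulo $n$, so
the valency does not depend on $n$. For $g\in\Z_n$ we have
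\[
(\sigma+\sigma^g)(b,e)=\kappa_g(b-e^-)\,s_e,\qquad\text{where }
\kappa_g=\delta_0+\delta_{-g}\colon\Z_n\to\F_2 .
\]

\emph{Automorphisms.} Consider a character of $\cA(\sigma+\sigma^g)$. For fixed
$(\nu,j)\in\Z_n\times[k]$, write its value on $y_{\nu+\tau}(\iota_{\tau,j}\alpha)$ as $(-1)^{f_\tau(\alpha)}$.
The forms $f_\tau$ satisfy the hypothesis of Lemma~\ref{lem:classical} with $\kappa=\kappa_g(\nu)$. If
$g\ne0$ this is impossible, because $\kappa_g(0)=1$. If $g=0$, the character is $1$ on every generator.
By Theorem~\ref{thm:structure}, $A(Y_n)$ has exactly one character, so $\Aut(Y_n)=1$.

\emph{Quantum automorphisms.} For $\kappa\in\F_2$, let $\pi_\kappa$ be the representation of $G$ induced
from the character $J\mapsto(-1)^\kappa$ of $\langle J\rangle$. For $\mu\in I$ the group $\mu(D_0)$ acts
freely on $G/\langle J\rangle$, so $\pi_\kappa\circ\mu$ contains every character of $D_0$. Fix $g$, and form
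the tensor product of the spaces of $\pi_{\kappa_g(\nu)}$ over all $(\nu,j)\in\Z_n\times[k]$. Let
$y_b(\iota_{\tau,j}\alpha)$ act as $\pi_{\kappa_g(b-\tau)}(\mu_\tau(\alpha))$ on the factor $(b-\tau,j)$.

For fixed $b$, different pairs $(\tau,j)$ use different factors. So $y_b$ extends to a representation of
$D$, and it contains every character of $D$. By \eqref{eq:sign}, the relations \eqref{eq:solution} hold
for $\rho=\sigma+\sigma^g$. We have thus represented $\cA(\sigma+\sigma^g)$ in finite dimension with all
the projections \eqref{eq:entry} nonzero. The direct sum over $g$ is the required quantum automorphism.
\end{proof}

\section{Prime order}\label{sec:prime}

The \emph{orbitals} of $\Qut(X)$ are the classes of the equivalence relation on ordered pairs of
vertices in which $(a,b)$ and $(a',b')$ are related when $u_{aa'}u_{bb'}\ne0$. By \cite{LMR20} they form
a coherent configuration, and the edge set of $X$ is a union of orbitals. When $X$ is quantum
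vertex-transitive the diagonal is a single orbital, so the orbitals form an association scheme.

The proof below carries over the count in \cite[Lem.~6.1]{Mar26} and the criterion in
\cite[Thm.~6.16]{Cha19} to this setting, where no classical automorphisms are available. The identity
\eqref{eq:pseudo} is the standard one for pseudocyclic schemes \cite{MP12}.

\begin{theorem}\label{thm:burnside}
Let $X$ be a quantum vertex-transitive graph of odd prime order $p$. Then the non-diagonal orbitals of
$\Qut(X)$ have a common valency $k$. If $p>(k-1)(k-2)+2$, and in particular if $X$ has valency between
$1$ and $\sqrt p$, then $X$ is a circulant without quantum symmetry.
\end{theorem}

\begin{proof}
Let $O_1,\dots,O_r$ be the non-diagonal orbitals and $A_1,\dots,A_r$ their adjacency matrices. By (Q4)
the scheme is commutative, and all nontrivial valencies and multiplicities equal $k=(p-1)/r$. By the
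orthogonality relations, $\sum_tA_t^{\top}A_t$ acts as $p-k$ on every nontrivial eigenspace. It acts as
$rk^2$ on the constants. Writing $\mathbf J$ for the all-ones matrix, we get
\begin{equation}\label{eq:pseudo}
\sum_{t=1}^rA_t^{\top}A_t=(p-k)I+(k-1)\mathbf J .
\end{equation}

\emph{Step 1: a rigid triangle.} Fix an orbital $O_v$. For $s,t\in[r]$, consider the triples $(a,x,b)$
with $(a,x)\in O_s$, $(x,b)\in O_t$ and $(a,b)\in O_v$, and write their number as $pk\,n_{st}$. All three
orbitals have $pk$ elements. So any two vertices in the correct relation are completed to such a
triple in exactly $n_{st}$ ways, whichever of the three vertices is missing. It follows that
\[
\sum_{s,t}n_{st}=p-2,\qquad A_vA_t^{\top}=k\,\delta_{vt}I+\sum_sn_{st}A_s .
\]
Take squared Hilbert--Schmidt norms in the second identity, sum over $t$, and use \eqref{eq:pseudo}:
\[
(p-k)pk+(k-1)pk^2=pk^2+pk\sum_{s,t}n_{st}^2 .
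\]
Hence $\sum_{s,t}n_{st}(n_{st}-1)=(k-1)(k-2)$, which by hypothesis is less than $\sum_{s,t}n_{st}$. So some
$n_{st}$ equals $1$.

\emph{Step 2: commutation.} Let $(a_1,a_2)$ and $(a_1',a_2')$ lie in $O_v$. Complete them by vertices $a_3$
and $a_3'$ to triples of the type found in Step 1, and put $u_i=u_{a_ia_i'}$. In each triple, every
vertex is determined by the other two and the prescribed orbitals. So for $\{i,j,l\}=\{1,2,3\}$,
\[
u_iu_j=\sum_yu_i\,u_{a_ly}\,u_j=u_iu_lu_j .
\]
Using this twice gives $u_iu_j=u_iu_ju_lu_j$, whence $u_iu_j(1-u_l)u_ju_i=0$. Therefore
$u_iu_j=u_iu_ju_l=u_iu_l$, and
\[
u_1u_2=u_1u_3=(u_3u_1)^*=(u_3u_2)^*=u_2u_3=u_2u_1 .
\]
If $(a_1,a_2)$ and $(a_1',a_2')$ lie in different orbitals, both products are zero. If both pairs are
diagonal, the two entries coincide. Thus $A(X)$ is commutative.

It follows that $\Aut(X)$ is transitive. So it contains a $p$-cycle, and $X$ is a circulant. Finally, a
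positive valency of $X$ is a multiple of $k$, and $k\le\sqrt p$ implies $p>(k-1)(k-2)+2$.
\end{proof}

\section*{Concluding remarks}

\noindent(1) The groups $K\times\Z_p$ in Theorem~\ref{thm:A} are nilpotent but not abelian, because $B$
permutes the copies of the linear system. We do not know whether quantum symmetry is decidable for
Cayley graphs of abelian groups, even of the groups $\Z_2^n$.

\noindent(2) No attempt has been made to keep the valency in Corollary~\ref{thm:B} small. It would be
interesting to know the least valency at which quantum symmetry of vertex-transitive graphs becomes
undecidable.

\noindent(3) All the graphs constructed here are imprimitive, the fibres being blocks. Our results
therefore leave room for a classification of the vertex-primitive graphs with quantum symmetry, and
for a quantum Burnside theorem in the range $p\le(k-1)(k-2)+2$. Theorems~\ref{thm:A} and \ref{thm:C}
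show that blocks of one bounded size already rule out both kinds of statement.

\end{document}
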